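\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Scattering for 2D multispeed Klein--Gordon systems]{Small data scattering for multispeed\\ Klein--Gordon systems in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study semilinear systems of Klein--Gordon equations in $1+2$ dimensions with quadratic derivative nonlinearities and arbitrary positive masses and speeds. Small solutions were known to scatter under non-degeneracy conditions on these parameters. We show that they are global and scatter whenever the nonlinearity satisfies a null condition at those resonances in which all three waves have the same group velocity. The condition is void outside an explicit algebraic hypersurface of parameters. For systems with two speeds it is void as soon as no mass is the sum of two masses. No assumption is made on the remaining space-time resonances, and the data need only one angular derivative and a logarithmic weight. For such data the null condition is also necessary for the solution to stay quadratically close to the free one. The main tool is a bilinear estimate in spaces which are of Fourier--Lebesgue type in the angular variable.
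\end{abstract}

\maketitle

\section{Introduction}

Consider a system of Klein--Gordon equations in the plane, in which each component has its own speed $c_j>0$ and mass $m_j>0$,
\begin{equation}\label{KG}
(\del_t^2-c_j^2\Delta+m_j^2)u_j=F_j(u,\del u),\qquad j=1,\dots,J.
\end{equation}
Here $u:\R^{1+2}\to\R^J$, $\del u=(\del_tu,\nabla u)$, and the $F_j$ are real polynomials without constant or linear terms. We write $\vec u=(u,\del_tu)$, and measure the data $\vec u(0)=(u^0,u^1)$ in the norm
\[
\|(u^0,u^1)\|_Y=\sum_{i,l\in\{0,1\}}\ \sum_{|\alpha|\le 6-i}\big\|\log^4(2+|x|)\,\del_x^\alpha\Omega^lu^i\big\|_{L^2},\qquad \Omega=x_1\del_2-x_2\del_1 .
\]
The question is whether small data lead to global solutions that scatter. Free waves decay like $t^{-1}$, which is not integrable, so the answer depends on the resonances of the quadratic terms. Different speeds destroy Lorentz invariance. They also produce space-time resonances, in which two waves with the same group velocity force a third one resonantly.

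In dimension three, the single equation was treated by Klainerman \cite{Kl} and Shatah \cite{Sh}. Germain \cite{Ge} considered semilinear systems with two speeds, under a separation condition on the space-time resonances. Ionescu and Pausader \cite{IP} treated quasilinear systems for which
\begin{equation}\label{IP}
m_i+m_j\ne m_k,\qquad (c_i-c_j)(c_i^2m_j-c_j^2m_i)\ge0\qquad\text{for all }i,j,k.
\end{equation}
The second condition keeps the space-time resonances non-degenerate. Deng \cite{De} then removed all restrictions on the masses and speeds.

In dimension two, scattering for a single equation is due to Simon and Taflin \cite{ST} and to Ozawa, Tsutaya and Tsutsumi \cite{OTT}. For systems with one speed, a mass resonance $m_i+m_j=m_k$ can prevent scattering \cite{Su}. Delort, Fang and Xue \cite{DFX} found a null condition giving global existence in that case, and Katayama, Ozawa and Sunagawa \cite{KOS} proved scattering under it. In the presence of space-time resonances, Bernicot and Germain \cite{BG} studied the first nonlinear iterate, and Deng, Ionescu and Pausader \cite{DIP} constructed global solutions of a particular quasilinear system with two speeds, the Euler--Maxwell system for electrons. The closest result to ours is that of Zhu \cite{Zhu}, who proved scattering for semilinear multispeed systems under non-degeneracy conditions in the spirit of \eqref{IP}. As far as we know, the two dimensional problem for general masses and speeds has remained open.

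Our main bilinear estimate has a precedent in the local theory of wave equations. Following Gr\"unrock \cite{Gr}, Grigoryan and Nahmod \cite{GN} estimated the interaction of two free waves in the plane by H\"older's inequality on the resonance set. In their argument a Fourier--Lebesgue norm rules out the concentrated counterexamples to the $L^2$ estimate, and a null form cancels the singularity of the surface measure at collinear frequencies. We use a Fourier--Lebesgue norm in the angle only, $\widehat f\in L^2_\rho L^\infty_\theta$, and let the differences of the three group velocities play the role of the null form. This yields a bilinear estimate on time intervals of length $R$ which loses only $\log^2R$, however degenerate the space-time resonances are. It takes the place of the decay estimates of the works above.

To state the null condition, call $a=(j,\iota)$ with $\iota=\pm1$ a \emph{mode}, and put $\la_a(\xi)=\iota(m_j^2+c_j^2|\xi|^2)^{1/2}$. Let $W_a(\xi)\in(\mathbb C^4)^J$ have $j$-th block $(2i\la_a)^{-1}(1,i\la_a,i\xi)$ and all other blocks zero. It is proportional to $(u,\del u)$ for a plane wave in the mode $a$. The map $\nabla\la_a$ is a diffeomorphism of $\R^2$ onto the disc $|v|<c_j$, and we denote its inverse by $\xi_a(v)$. Given three modes $a_k=(j_k,\iota_k)$, not necessarily distinct, we write $m_k$, $c_k$, $\la_k$, $\xi_k(v)$ for the quantities attached to $a_k$, and $b_k=c_k^{-2}$. With $Q_j$ the symmetric bilinear form of the quadratic part of $F_j$, set
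\[
q(\xi_1,\xi_2)=Q_{j_3}\big(W_{a_1}(\xi_1),W_{a_2}(\xi_2)\big),
\]
and, for $|v|<\min c_k$,
\[
q_*(v)=q(\xi_1(v),\xi_2(v)),\qquad \cL(v)=\sum_{k=1}^3\iota_km_k\sqrt{1-b_k|v|^2}.
\]
The $k$-th term of $\cL$ is the critical value of $\xi\mapsto\la_k(\xi)-v\cdot\xi$, so that $\nabla\cL=-\sum\xi_k(v)$. We call $v$ a \emph{resonant velocity} if $\cL(v)=0$ and $\nabla\cL(v)=0$. Equivalently, $\sum\xi_k(v)=0$ and $\sum\la_k(\xi_k(v))=0$. The null condition asks that, for every triple of modes and each of its resonant velocities $v$,
\begin{equation}\label{N}\tag{N}
q_*(v)=0,\qquad\text{and also }\ \nabla q_*(v)=0\ \text{ if }\ \nabla^2\cL(v)=0 .
\end{equation}

Our results are as follows. We denote by $u_{\rm lin}$ the free solution with the same data as $u$.

\begin{theorem}[Scattering]\label{main}
Let the masses and speeds be arbitrary, and assume \eqref{N}. There are $\eps_0,C>0$ such that, if $\eps=\|(u^0,u^1)\|_Y\le\eps_0$, then \eqref{KG} has a unique solution with $\vec u\in C(\R,H^6\times H^5)$. It satisfies
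\begin{equation}\label{close}
\sup_{t\in\R}\|\vec u(t)-\vec u_{\rm lin}(t)\|_{H^6\times H^5}\le C\eps^2,
\end{equation}
and there are free solutions $u_\pm$ with $\|\vec u(t)-\vec u_\pm(t)\|_{H^6\times H^5}\to0$ as $t\to\pm\infty$.
\end{theorem}

\begin{theorem}[Necessity of the null condition]\label{converse}
If \eqref{N} fails, there are no $\eps_0,C>0$ for which all data with $\eps\le\eps_0$ have global solutions obeying \eqref{close}. This remains true with the norm of $H^1\times L^2$ in \eqref{close}.
\end{theorem}

\begin{remark}
Resonant velocities are exceptional. At such a $v$ the nonzero numbers $\la_k=\la_k(\xi_k(v))$ satisfy
\[
\sum\la_k=0,\qquad v\sum b_k\la_k=0,\qquad \sum m_k^2/\la_k=\cL(v)=0 .
\]
If $v=0$, or if the three speeds coincide, this is a mass resonance. Otherwise $(\la_1,\la_2,\la_3)$ is proportional to $(b_2-b_3,b_3-b_1,b_1-b_2)$. The speeds are then pairwise distinct, and
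\begin{equation}\label{hyper}
\frac{m_1^2}{b_2-b_3}+\frac{m_2^2}{b_3-b_1}+\frac{m_3^2}{b_1-b_2}=0 .
\end{equation}
Thus \emph{Theorem \ref{main} applies to every nonlinearity if there is no mass resonance and no three components with distinct speeds satisfy \eqref{hyper}.}

It also applies to every nonlinearity under \eqref{IP}. Indeed, in the second case above label the speeds so that $c_1<c_3<c_2$. Then $\la_1\la_2>0$, whence $b_3|\la_3|>b_1|\la_1|$. Since $m_k=|\la_k|(1-b_k|v|^2)^{1/2}$, we get $b_3m_3>b_1m_1$, contrary to \eqref{IP}.
\end{remark}

\begin{remark}\label{example}
The system
\[
(\del_t^2-2\Delta+1)u_1=0,\qquad(\del_t^2-6\Delta+3)u_2=0,\qquad(\del_t^2-3\Delta+8)u_3=u_1u_2
\]
has no mass resonance, but the velocities with $|v|^2=\frac32$ are resonant for the signs $(+,+,-)$. We will see that it has solutions of unbounded energy with arbitrarily small data in $Y$. Theorem \ref{converse} uses the weak decay allowed in $Y$, and does not decide what happens to rapidly decaying data when \eqref{N} fails. We also do not treat quasilinear systems.
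\end{remark}

Section \ref{sec2} sets up the function spaces and derives Theorem \ref{main} from two multilinear estimates. The reduction relies on the transfer principle of Appendix \ref{appA} and the well-posedness theorem of Appendix \ref{appB}. The two estimates are proved for the quadratic terms in Sections \ref{sec3} and \ref{sec4}, and for the higher order terms in Section \ref{sec5}. Section \ref{sec6} contains the proof of Theorem \ref{converse}.

\section{The $X^s_\pm$ spaces, reduction to multilinear estimates}\label{sec2}

Constants may depend on the masses, the speeds and $F$. We fix a smooth radial function $\chi$, on $\R$ or $\R^2$, equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$. We also fix $\psi\in C_c^\infty(\frac12,4)$ equal to $1$ on $[1,2]$.

For $a=(j,\iota)$ let $U_a=\del_tu_j+i\la_a(D)u_j$. Then $(u,\del u)=\sum_aW_a(D)U_a$, and \eqref{KG} is equivalent to
\begin{equation}\label{first}
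(\del_t-i\la(D))U=\cN(U)=\sum_{p=2}^{\deg F}\cN_p(U,\dots,U).
\end{equation}
Here $\la={\rm diag}(\la_a)$ and $\cN_p$ is symmetric and $p$-linear. The components of $\cN_2$ are sums of bilinear multipliers with the symbols $q$. We call $f(t)=e^{-it\la(D)}U(t)$ the profile.

Let $\cH^s$ be the Hilbert space with $\|f\|_{\cH^s}^2=\|f\|_{H^s}^2+\|\Omega f\|_{H^s}^2$. Angular regularity has long been used to improve dispersive estimates, see \cite{St,De,DIP}. We need it only through the embedding
\begin{equation}\label{FL}
\|\jb\xi^s\widehat f\|_{L^2_\rho L^\infty_\theta}\lesssim\|f\|_{\cH^s},
\end{equation}
which is Sobolev's inequality on the circle. Here $(\rho,\theta)$ are the polar coordinates of $\xi$, and $L^2_\rho=L^2(\rho\,d\rho)$.

Fix $R=2^n$ with $n\ge1$. For a function $\phi(t,x)$ in the mode $a$, the \emph{modulation} is $|\tau-\la_a(\xi)|$. For dyadic $L>1/R$, let $\phi_L$ be obtained by restricting the space-time Fourier transform $\widetilde\phi$ to modulations in $(L/2,L]$. For $L=1/R$ we restrict to $[0,L]$. As in \cite{IKT}, we use the Besov type norms
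\[
\|\phi\|_{X^s_\pm}=\sum_{L\ge1/R}L^{\pm1/2}\|\phi_L\|_{L^2_t\cH^s}.
\]
For a vector $U$, each component is measured in its own mode.

\begin{prop}\label{propA}
Assume \eqref{N}. For $s\in\{4,5\}$ and functions supported in $|t|\le8R$,
\[
\|\cN_p(U^1,\dots,U^p)\|_{X^s_-}\lesssim\log^2R\ \sum_k\|U^k\|_{X^s_+}\prod_{l\ne k}\|U^l\|_{X^4_+}.
\]
\end{prop}

\begin{prop}\label{propB}
Assume \eqref{N}. There is $A>0$ with the following property. Let $S\ge1$ and $z=e^{it\la(D)}g$, where $\widehat g$ is supported in $|\xi|\le S$ and $\|\widehat g\|_{C^{11}}\le1$. Then for $s\in\{4,5\}$,
\[
\|\psi(t/R)\,\cN_p(z,\dots,z,U)\|_{X^s_-}\lesssim S^AR^{-1/100}\|U\|_{X^s_+}.
\]
\end{prop}

By Theorem \ref{WP}, these estimates allow us to continue a solution from time $R$ to time $2R$ if it is the sum of a localized free wave and a logarithmically small remainder. The free wave will be read off from the solution at a much earlier time.

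\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness and finite speed of propagation follow from the usual energy estimates. By uniqueness, real data give real solutions. We treat positive times, the argument for negative times being the same.

We show by induction on $n$ that the solution exists on $[0,2^n]$ and that
\begin{equation}\label{ind}
k^6\|f(t)-f(2^k)\|_{\cH^4}+k^2\|f(t)-f(2^k)\|_{\cH^5}\le\eps,\qquad 1\le k<n,\quad t\in[2^k,2^{k+1}].
\end{equation}
Let $\kappa$ be as in Theorem \ref{WP}. Part (a) of that theorem gives the claim for $n=\lceil1/\kappa\rceil$, with the left side of \eqref{ind} being $O(\eps^2)$.

Assume the claim for some $n\ge1/\kappa$, and put $R=2^n$, $S=2^{\lfloor\kappa n\rfloor}$. Then $\log S\sim n$, and \eqref{ind} gives
\begin{equation}\label{sofar}
\sup_{t\le R}\|f(t)\|_{\cH^5}\lesssim\eps,\qquad\|f(R)-f(S)\|_{\cH^4}\lesssim\eps n^{-5}.
\end{equation}
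Let $C_1=2+\max c_j$. Write $U(S)=U^{\rm in}+U^{\rm out}$, where $U^{\rm in}$ is formed from $\chi(x/C_1S)\vec u(S)$.

Because of the weight in $Y$, the exterior data $(1-\chi(x/S))(u^0,u^1)$ have size $O(\eps n^{-4})$ in $\cH^6\times\cH^5$. By Theorem \ref{WP}(a) they generate a solution of the same size on $[0,S]$. At time $S$ this solution agrees with $u$ on $|x|\ge C_1S$. Hence
\begin{equation}\label{out}
\|U^{\rm out}\|_{\cH^5}\lesssim\eps n^{-4}.
\end{equation}
Now $f(R)=g+h$, where $g=\chi(D/S)e^{-iS\la(D)}U^{\rm in}$ and
\[
h=f(R)-f(S)+(1-\chi(D/S))f(S)+\chi(D/S)e^{-iS\la(D)}U^{\rm out}.
\]
By \eqref{sofar} and \eqref{out}, both $g$ and $h$ are $O(\eps)$ in $\cH^5$, and
\[
\|h\|_{\cH^4}\lesssim\eps(n^{-5}+S^{-1}+n^{-4})\lesssim\eps n^{-4}.
\]
Since $\chi(x/C_1S)\vec u(S)$ is supported in $|x|\lesssim S$, the derivatives of order $k$ of its Fourier transform are $O(\eps S^{k+1})$. Thus $\|\widehat g\|_{C^{11}}\lesssim\eps S^{13}$.

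Theorem \ref{WP}(b) therefore applies with $\eps$ replaced by a fixed multiple of it. It extends the solution to $[R,2R]$, and bounds the left side of \eqref{ind} for $k=n$ by $C\eps^2$, with $C$ independent of $n$. This closes the induction if $\eps_0$ is small. Summing in $k$, we find that $\|f(t)-f(0)\|_{\cH^5}\lesssim\eps^2$ and that $f(t)$ converges in $\cH^5$ as $t\to\infty$.
\end{proof}

\section{Proof of the main bilinear estimate}\label{sec3}

Here we prove Proposition \ref{propA} for $p=2$. Fix three modes. For $\xi_1+\xi_2+\xi_3=0$ put
\[
\rho_k=|\xi_k|,\qquad v_k=\nabla\la_k(\xi_k),\qquad\Phi=\sum_k\la_k(\xi_k),\qquad\Gamma=\max_{k,l}|v_k-v_l|.
\]
Note that $\xi_k=b_k\la_kv_k$ and $1-b_k|v_k|^2=m_k^2/\la_k^2$.

\subsection{The symbol}
We begin with two observations. First, let $S\ge1$, $\rho_1\le S$, $\rho_2\gg S$ and $|\Phi|\le1$. Since $\Phi=(\iota_2c_2+\iota_3c_3)\rho_2+O(S)$, we must have $\iota_2c_2=-\iota_3c_3$. Taylor's formula then gives
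\begin{equation}\label{highlow}
\Phi=\la_1-v_2\cdot\xi_1+O(S^2/\rho_2).
\end{equation}

Second, suppose that the three speeds are not all equal, and regard $\cL$ as a function of $y=|v|^2$. Its $i$-th derivative is a nonzero multiple of $\sum_k\ell_kx_k^i$, where $\ell_k\neq0$ are the terms of $\cL$ and $x_k=b_k/(1-b_ky)$. One of the $x_k$ differs from both of the others, so these sums cannot vanish simultaneously for $i=0,1,2$. The zeros in $y$ thus have order at most two. Near a resonant velocity $v^*$ there remain three possibilities:
\begin{equation}\label{cases}
v^*\ne0,\ \ |\cL|\sim(|v|-|v^*|)^2;\qquad v^*=0,\ \ |\cL|\sim|v|^2;\qquad v^*=0,\ \ |\cL|\sim|v|^4.
\end{equation}
In the first case the whole circle $|v|=|v^*|$ is resonant.

Let $q'$ be the derivative of $q$ under simultaneous rotation of $\xi_1$ and $\xi_2$. Then $\Omega\,q(\phi_1,\phi_2)$ is, up to signs, the sum of $q(\Omega\phi_1,\phi_2)$, $q(\phi_1,\Omega\phi_2)$ and $q'(\phi_1,\phi_2)$. Both $q$ and $q'$ are finite sums of products of a function of $\xi_1$ and a function of $\xi_2$, bounded together with all their derivatives.

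\begin{lemma}\label{symbol}
If \eqref{N} holds, then $|q|+|q'|\lesssim\jb{\rho_{\min}}^2(\Gamma+|\Phi|^{1/2})$.
\end{lemma}

\begin{proof}
The right side is rotation invariant, and $q$ is a trigonometric polynomial of degree at most two in the angle of rotation. So it suffices to bound $q$. We may assume $|\Phi|\le1$. When bounding $\Gamma+|\Phi|$ from below, we may also assume $\rho_1\le\rho_2\le\rho_3$.

\emph{The speeds are not all equal.} We claim that $\Gamma+|\Phi|\gtrsim1$ outside a compact set. Suppose that $\Gamma+|\Phi|\to0$ along a sequence with $\rho_3\to\infty$. Then $\rho_1$ stays bounded, since otherwise $|v_k|\to c_k$ for all $k$ along a subsequence. Now \eqref{highlow} gives
\[
\Phi=\la_1-v_1\cdot\xi_1+o(1)=m_1^2/\la_1+o(1),
\]
a contradiction.

It remains to consider a neighborhood of a point where $\Gamma=\Phi=0$. The common velocity $v^*$ at this point is resonant. Nearby $\xi_k=\xi_k(v_1)+O(\Gamma)$. Since $\xi_k(v_1)$ is a critical point of $\la_k(\xi)-v_1\cdot\xi$, we have
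\begin{equation}\label{legendre}
q=q_*(v_1)+O(\Gamma),\qquad\Phi=\sum_k(\la_k(\xi_k)-v_1\cdot\xi_k)=\cL(v_1)+O(\Gamma^2).
\end{equation}
In each of the cases \eqref{cases}, condition \eqref{N} gives $|q_*|\lesssim|\cL|^{1/2}$ near $v^*$. The bound follows.

\emph{The speeds are equal}, say to $1$. We have
\[
\Phi\,(\la_1+\la_2-\la_3)=m_1^2+m_2^2-m_3^2+2(\la_1\la_2-\xi_1\cdot\xi_2),
\]
and $|\la_1\la_2-\xi_1\cdot\xi_2|\ge|\la_2|(|\la_1|-\rho_1)\gtrsim\jb{\rho_2}/\jb{\rho_1}$. Thus $|\Phi|\gtrsim\jb{\rho_1}^{-1}$ if $\jb{\rho_2}\gg\jb{\rho_1}$, which suffices.

Otherwise $\jb{\rho_k}\sim N$ for all $k$ and some $N$. Write $(\la_k,\xi_k)=\iota_km_kV(v_k)$ with $V(v)=(1-|v|^2)^{-1/2}(1,v)$. Then $|V(v_1)|\sim N$, and
\[
(\Phi,0)=\Big(\sum\iota_km_k\Big)V(v_1)+O(N^3\Gamma).
\]
If $\sum\iota_km_k\ne0$, this gives $1\lesssim N^2\Gamma+|\Phi|$. If $\sum\iota_km_k=0$, every velocity is resonant, so $q_*\equiv0$. As a function of $v$, the vector $W_{a_2}$ has Lipschitz constant $O(N)$ on the disc $1-|v|^2\gtrsim N^{-2}$. Hence $|q|=|q-q_*(v_1)|\lesssim N\Gamma$.
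\end{proof}

\subsection{The resonance surfaces}
In this subsection we label the frequencies so that $\rho_1\le\rho_2\le\rho_3$. Then $\rho_2\sim\rho_3$, and
\[
E=\rho_1+\rho_2-\rho_3\in[0,\rho_1]
\]
measures the distance from collinearity. A triple of frequencies is determined by $\rho=(\rho_1,\rho_2,\rho_3)$, the argument $\theta$ of $\xi_1$, and an orientation. The quantities $\Phi$ and $\Gamma$ depend only on $\rho$. Heron's formula gives $|\xi_1\wedge\xi_2|^2\sim\rho_1\rho_2\rho_3E$, so for each orientation
\begin{equation}\label{measure}
d\xi_1d\xi_2=\frac{\rho_1\rho_2\rho_3}{|\xi_1\wedge\xi_2|}\,d\rho\,d\theta\sim(\rho_1\rho_2\rho_3)^{1/2}E^{-1/2}\,d\rho\,d\theta .
\end{equation}
For $N\ge1$ let $\mathcal D$ be the region $\rho_1\le N$, $E\ge R^{-2}$, and let $\mathcal D'$ be the region $\rho_1\le N$, $E<R^{-2}$. We write $\delta_0$ for the Dirac measure.

\begin{lemma}\label{radial}
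Let $h_1,h_2,h_3\in L^2(\R)$ and $H\in L^2(\R^2)$ be nonnegative. For all $\sigma\in\R$ and $\{i,j,k\}=\{1,2,3\}$,
\begin{align}
\int_{\mathcal D}\delta_0(\Phi-\sigma)\,\Gamma E^{-1/2}\prod_lh_l(\rho_l)\,d\rho&\lesssim\log^{1/2}(NR)\prod_l\|h_l\|_2,\label{ra}\\
\int_{\mathcal D}E^{-1/2}h_i(\rho_i)h_j(\rho_j)H(\rho_k,\Phi)\,d\rho&\lesssim N^{1/2}\log(NR)\,\|h_i\|_2\|h_j\|_2\|H\|_2,\label{rb}\\
\int_{\mathcal D'}E^{-1/2}\prod_lh_l(\rho_l)\,d\rho&\lesssim N^{1/2}R^{-1}\prod_l\|h_l\|_2.\label{rc}
\end{align}
\end{lemma}

\begin{proof}
Regard $\la_k$ as an even function of one variable. Write $v_k=w_k\omega_k$, where
\[
\omega_k=\xi_k/\rho_k,\quad w_k=\la_k'(\rho_k)\quad(k=1,2),\qquad\omega_3=-\xi_3/\rho_3,\quad w_3=-\la_3'(\rho_3).
\]
Then $|w_k|\sim\min(1,\rho_k)$, so $|w_1|\lesssim|w_2|\sim|w_3|$. The vector $\omega_3$ lies on the shorter arc between $\omega_1$ and $\omega_2$, and
\[
|\omega_1-\omega_2|^2=\frac{E(\rho_1+\rho_2+\rho_3)}{\rho_1\rho_2}\le\frac{4E}{\rho_1}.
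\]
Consequently
\begin{equation}\label{split}
\Gamma\lesssim|w_2w_3|^{1/2}(E/\rho_1)^{1/2}+|w_1-w_2|^{1/2}|w_3|^{1/2}+|w_1-w_3|^{1/2}|w_2|^{1/2}.
\end{equation}
Since $\la_k$ is monotone on $(0,\infty)$, we also have
\begin{equation}\label{mono}
\int_0^\infty\delta_0(\Phi-\sigma)|w_k|\,d\rho_k\le1 .
\end{equation}

The first term of \eqref{split} cancels the singular factor $E^{-1/2}$, as the null form does in \cite{GN}. By Cauchy--Schwarz in $(\rho_2,\rho_3)$ and \eqref{mono}, its contribution to \eqref{ra} is at most
\[
\|h_2\|_2\|h_3\|_2\int_{R^{-2}}^N\rho_1^{-1/2}h_1\,d\rho_1\lesssim\log^{1/2}(NR)\prod\|h_l\|_2.
\]
The second term contributes at most
\[
\Big(\int_{\mathcal D}\delta_0(\Phi-\sigma)|w_3|\,h_1^2h_2^2\,d\rho\Big)^{1/2}\Big(\int_{\mathcal D}\delta_0(\Phi-\sigma)\frac{|w_1-w_2|}{E}\,h_3^2\,d\rho\Big)^{1/2}.
\]
The first factor is at most $\|h_1\|_2\|h_2\|_2$ by \eqref{mono}. In the second we use the variables $(\rho_1,E,\rho_3)$, in which $\del_{\rho_1}\Phi=w_1-w_2$. The integral in $\rho_1$ of $\delta_0(\Phi-\sigma)|w_1-w_2|$ is at most the number of solutions $x$ of
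\[
\la_1(x)+\la_2(x+\alpha)=\beta,\qquad\alpha=-\rho_3-E,\quad\beta=\sigma-\la_3(\rho_3).
\]
Here $\beta\ne0$ for all but at most one $\rho_3$. The solutions are roots of $\prod_{\pm,\pm}(\beta\pm\la_1(x)\pm\la_2(x+\alpha))$, a polynomial of degree at most four. It is not the zero polynomial, since none of its four analytic factors vanishes identically: if $\la_1(x)\pm\la_2(x+\alpha)$ is bounded, it has opposite limits at $\pm\infty$. So there are at most four solutions, and the second factor is $\lesssim\log^{1/2}(NR)\|h_3\|_2$. The third term of \eqref{split} is treated in the same way in the variables $(\rho_1,E,\rho_2)$, in which $\del_{\rho_1}\Phi=w_1-w_3$. This proves \eqref{ra}.

For \eqref{rb} note that $0\le\rho_3-\rho_2\le N$. By almost orthogonality we may confine each variable to an interval of length $2N$. Let $i<j$. The left side is at most
\[
\Big(\int E^{-1}h_i^2h_j^2\,d\rho\Big)^{1/2}\Big(\int H(\rho_k,\Phi)^2\,d\rho\Big)^{1/2}.
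\]
Integrating first in $\rho_k$ bounds the first factor by $C\log^{1/2}(NR)\|h_i\|_2\|h_j\|_2$. In the second we replace the variable $\rho_j$ by $\Phi$, the Jacobian being $|w_j|\gtrsim\min(1,\rho_i)$. Since $\rho_i\ge R^{-2}$, we have $\int d\rho_i/\min(1,\rho_i)\lesssim N+\log R$, and \eqref{rb} follows.

For \eqref{rc}, use the variables $(\rho_1,\rho_2,E)$ and apply Cauchy--Schwarz in $\rho_2$ and then in $\rho_1$.
\end{proof}

\subsection{The Fourier--Lebesgue estimate}
\begin{lemma}\label{tri}
Assume \eqref{N}. Let $G_k(\sigma,\xi)\ge0$ be supported in $|\sigma|\le L_k$, where $L_k\ge1/R$. Let $N\ge1$, and let $r_k\in[1,\infty]$ satisfy $\sum1/r_k=1$. Then
\begin{multline*}
\int\limits_{\substack{\xi_1+\xi_2+\xi_3=0\\ \rho_{\min}\le N}}\ \int\limits_{\sigma_1+\sigma_2+\sigma_3=-\Phi}(|q|+|q'|)\prod_kG_k(\sigma_k,\xi_k)\\
\lesssim N^3\log R\ \min(1,L_{\max}^{-1/2})\prod_kL_k^{1/2}\|G_k\|_{L^2_\sigma L^2_\rho L^{r_k}_\theta}.
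\end{multline*}
\end{lemma}

\begin{proof}
By Lemma \ref{symbol} we may replace the symbol by $\mathfrak m=\min(1,N^2(\Gamma+|\Phi|^{1/2}))$. The statement is then symmetric, and we restrict to $\rho_1\le\rho_2\le\rho_3$. Put
\[
h_k(\sigma,\rho_k)=\rho_k^{1/2}\|G_k(\sigma,\rho_k,\cdot)\|_{L^{r_k}_\theta}.
\]
For fixed $\rho$ and orientation, the arguments of $\xi_2$ and $\xi_3$ differ from $\theta$ by constants. By \eqref{measure} and H\"older's inequality in $\theta$, the integral is
\[
\lesssim\iint\delta_0(\Phi+\sigma_1+\sigma_2+\sigma_3)\,\mathfrak m\,E^{-1/2}\prod_kh_k(\sigma_k,\rho_k)\,d\rho\,d\sigma .
\]

On $\mathcal D'$ we bound the $\sigma$-integral by $CL_{\min}^{1/2}\prod\|h_k(\cdot,\rho_k)\|_2$ and use \eqref{rc}. This suffices because $R^{-1}\le L_{\rm med}^{1/2}\min(1,L_{\max}^{1/2})$.

On $\mathcal D$, let $L_k=L_{\max}$. If $L_k\ge1$, we use $\mathfrak m\le1$, apply \eqref{rb} for fixed $\sigma_i,\sigma_j$, and integrate in these two variables. This costs $(L_iL_j)^{1/2}$, as required. If $L_k<1$, the same argument handles the term $|\Phi|^{1/2}\lesssim L_k^{1/2}$. For the term $\Gamma$ we apply \eqref{ra} for fixed $\sigma_1,\sigma_2,\sigma_3$ and integrate, which costs $(L_1L_2L_3)^{1/2}$. Finally, $N^{5/2}\log(NR)\lesssim N^3\log R$.
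\end{proof}

\begin{proof}[Proof of Proposition \ref{propA} for $p=2$]
Decompose the two inputs according to their modulations $L_1,L_2$. We estimate the part of the output in the mode $(j,\iota)$ with modulation $L_3$ by duality. The test function $\phi_3\in L^2$ then has modulation at most $L_3$ in the mode $a_3=(j,-\iota)$.

By symmetry assume $|\xi_1|\le|\xi_2|$, so that $\jb{\xi_3}^s\lesssim\jb{\xi_2}^s$, and decompose dyadically in $\jb{\xi_1}\sim N$. After $\Omega$ has been distributed, at least one input in each term does not carry it. Apply Lemma \ref{tri} to $G_k=|\widetilde\phi_k(\sigma+\la_k(\xi),\xi)|$, with the Sobolev weights included. We take the exponent $\infty$ for that input, whose norm is controlled by \eqref{FL}, and the exponent $2$ for the other two functions.

Measuring the first input in $\cH^4$ gives the factor $N^{3-4}$, which is summable. The sums in $L_1,L_2$ give the $X_+$ norms, and $\sum_{L_3}\min(1,L_3^{-1/2})\lesssim\log R$.
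\end{proof}

\begin{remark}
Lemma \ref{tri} is false with $r_1=r_2=r_3=2$ if there is a point with $\Phi=0$, $v_1=v_2\ne v_3$ and $q\ne0$. Take $L_k=1/R$. Localize $G_1,G_2$ to discs of radius $R^{-1/2}$, and $G_3$ to an $R^{-1}\times R^{-1/2}$ rectangle with short side along $v_1-v_3$. The estimate then fails by a factor $R^{1/4}/\log R$. This is the concentration that the Fourier--Lebesgue norm excludes.
\end{remark}

\section{Interaction with a localized free wave}\label{sec4}

We next prove Proposition \ref{propB} for $p=2$. At a point $(t,x)$ the wave $z$ has essentially one frequency, determined by $x/t$. A wave packet crossing $z$ will be in resonance with this frequency only for a small fraction of the time. A gain of the same nature is obtained in \cite{DIP} from an $L^2$ bound for a Fourier integral operator. In this section the exponents $C$ in $S^C$ are absolute constants.

\subsection{Resonances along a line}
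\begin{lemma}\label{line}
Let $\xi_2\in\R^2$, $|\omega|=1$, $S\ge1$ and $\eta>0$. Let $\Sigma$ be the set of $r\in\R$ for which there is $\xi_1$ with
\[
|\xi_1|\le S,\qquad|v_1-v_2-r\omega|\le\eta,\qquad|\Phi|\le\eta .
\]
Then $|\Sigma|\lesssim S^C\eta^{1/8}$.
\end{lemma}

\begin{proof}
If $\eta\le1$, then $\Sigma$ lies in a fixed bounded interval $I\ni0$. This is the only case we need; for $\eta>1$ we understand $\Sigma$ to be intersected with $I$. We may therefore assume that $\eta$ is much smaller than any prescribed power of $1/S$.

Put $v=v_2+r\omega$ and $\gamma=(1-b_1|v|^2)^{1/2}$. For $r\in\Sigma$ we have $\gamma\gtrsim1/S$ and $|\xi_1(v)-\xi_1|\lesssim S^3\eta$. At the price of replacing $\eta$ by $CS^3\eta$, we may thus assume $v_1=v$, with $\eta\ll S^{-40}$. The quadratic polynomial $\gamma^2$ in $r$ has two roots $r_\pm\in I$, and $r_+-r_-\gtrsim1/S$ if $\Sigma\neq\emptyset$. Write $\tau=\la_2(\xi_2)$.

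\emph{The case $|\tau|\le\eta^{-1/8}$.} We have $\la_1=\iota_1m_1/\gamma$, $\xi_1=b_1\la_1v$ and $\xi_2=b_2\tau v_2$. Expanding $(\la_1+\tau)^2-\la_3^2$ gives
\begin{equation}\label{expand}
\gamma^2\,\Phi\,(\la_1+\la_2-\la_3)=\alpha+B\gamma^2+2\iota_1m_1\tau\ell\gamma,
\end{equation}
where $B$ is independent of $r$, and
\[
\alpha=m_1^2(1-c_3^2b_1),\qquad\ell(r)=1-c_3^2b_1b_2\,v\cdot v_2 .
\]
On $\Sigma$ the left side of \eqref{expand} is $O(S|\tau|\eta)$. Hence
\[
P(r)=(\alpha+B\gamma^2)^2-4m_1^2\tau^2\ell^2\gamma^2,
\]
a polynomial of degree at most four, is $O(S^2\tau^2\eta)$ on $\Sigma$.

If $c_1\ne c_3$, then $P(r_\pm)=\alpha^2\gtrsim1$. If $c_1=c_3$, then $P_1=P/\gamma^2$ is a polynomial which is $O(S^4\tau^2\eta)$ on $\Sigma$, and $|P_1(r_\pm)|=4m_1^2\tau^2\ell(r_\pm)^2$. In this case the affine function $\ell$ has $\ell(0)=m_2^2/\tau^2$. Therefore $\max|\ell(r_\pm)|\gtrsim S^{-1}\tau^{-2}$, and $\sup_I|P_1|\gtrsim S^{-2}\tau^{-2}$.

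In both cases a nonzero polynomial of degree at most four is bounded on $\Sigma$ by $CS^6\tau^4\eta\le CS^6\eta^{1/2}$ times its supremum over $I$. By the Remez inequality, the subset of $I$ on which such a polynomial is at most $\mu$ times its supremum has measure $O(\mu^{1/4})$. The claim follows.

\emph{The case $|\tau|>\eta^{-1/8}$.} By \eqref{highlow}, on $\Sigma$ we have
\[
|1-b_1v\cdot v_2|\lesssim S^2\eta^{1/8}.
\]
If $c_1=c_2$, the left side is at least $\gamma^2/2\gtrsim S^{-2}$, and $\Sigma$ is empty. If $c_1\ne c_2$, then $1-b_1v\cdot v_2$ is an affine function of $r$ whose value at $r=0$ is $1-c_2^2/c_1^2+O(\tau^{-2})$. This is bounded away from zero, so $|\Sigma|\lesssim S^2\eta^{1/8}$.
\end{proof}

\subsection{The wave packet estimate}
We distribute $\del_x^\alpha\Omega^l$ by the Leibniz rule, which costs a power of $S$ and one derivative of $\widehat g$, and we use duality as before. It then suffices to consider
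\[
\mathcal J=\iint\psi(t/R)\,q(z,\phi_2)\,\phi_3\,dx\,dt .
\]
Here $q$ may also stand for $q'$, and $z=e^{it\la_1(D)}g$ with $\|\widehat g\|_{C^{10}}\le1$. For $l=2,3$, the function $\phi_l$ has modulation at most $L_l$ and is normalized by $L_l^{1/2}\|\phi_l\|_{L^2}=1$. We will show that
\begin{equation}\label{goal}
|\mathcal J|\lesssim S^C\min\big(R^{-1/96},(R^2L_2L_3)^{-1/2}\big).
\end{equation}
The sum of the right side over $L_3$ is $O(S^CR^{-1/96}\log R)$, so this gives the proposition for $p=2$.

Let $\delta=R^{-1/2}$ and $K(x)=\delta^2\jb{\delta x}^{-10}$, so that $K*K\lesssim K$. Let $P_\zeta$, $\zeta\in\delta\mathbb Z^2$, be a smooth partition of frequency space at scale $\delta$. The derivatives of $\la_k$ of positive order are bounded. Integration by parts therefore gives, for $|t|\le4R$,
\begin{equation}\label{packets}
|P_\zeta z(t,x)|\lesssim K(x+t\nabla\la_1(\zeta)),\qquad|e^{it\la_l(D)}P_\zeta f|(x)\lesssim(K*|P_\zeta f|)(x+t\nabla\la_l(\zeta)).
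\end{equation}
On $|\zeta|\lesssim S$ the Hessian of $\iota_1\la_1$ is $\gtrsim S^{-3}$. For $t\sim R$ the points $\delta t\nabla\la_1(\zeta)$ are thus $cS^{-3}$-separated, and
\begin{equation}\label{overlap}
\sum_{|\zeta|\lesssim S}K(x+t\nabla\la_1(\zeta))\lesssim S^6R^{-1}.
\end{equation}
The same holds with the exponent $-6$ instead of $-10$ in $K$. In particular,
\begin{equation}\label{decay}
\|z(t)\|_{L^\infty}\lesssim S^6R^{-1},\qquad R/2\le t\le4R .
\end{equation}
Since $q$ is a finite sum of products, this proves the second bound in \eqref{goal}. That bound implies the first unless $R$ is large and $L_2,L_3\le\delta$, which we now assume.

Split $\mathcal J$ into terms involving $P_{\xi_1}z$, $P_{\xi_2}\phi_2$, $P_{\xi_3}\phi_3$, where $\xi_k\in\delta\mathbb Z^2$, $|\xi_1|\lesssim S$ and $|\xi_1+\xi_2+\xi_3|\lesssim\delta$. Any two of the $\xi_k$ determine the third up to $O(1)$ choices. We evaluate $q$, $v_k$ and $\Phi$ at these lattice points.

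If $|\Phi|\gg\delta$, only the time frequencies $|\tau|\ge\delta$ of $\psi(t/R)$ contribute. That part of $\psi(t/R)$ is $O(R^{-10})$ in $L^\infty$. There are $O(S^2R)$ values of $\xi_1$, and $\|\phi_l\|_{L^2}\le R^{1/2}$. By Cauchy--Schwarz in $\xi_2$, these terms add up to $O(S^2R^{-8})$.

We are left with the triples for which $|\Phi|\lesssim\delta$. Represent $\phi_l$ as in \eqref{rep}, and put $H_{l,\zeta}=\int K*|P_\zeta f_\sigma|\,d\sigma$. Then
\[
\sum_\zeta\|H_{l,\zeta}\|_{L^2}^2\lesssim L_l\|\phi_l\|_{L^2}^2=1 .
\]
The symbol $q$, smoothly localized to a $\delta$-neighborhood of $(\xi_1,\xi_2)$, has a kernel bounded by $C(|q|+\delta)K(y_1)K(y_2)$. By \eqref{packets}, each term is therefore
\[
\lesssim(|q|+\delta)\int_{R/2}^{4R}\!\!\int K(x+tv_1)\,H_{2,\xi_2}(x+tv_2)\,H_{3,\xi_3}(x+tv_3)\,dx\,dt .
\]
By Cauchy--Schwarz, a family $\mathcal T$ of triples contributes at most
\begin{equation}\label{family}
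C\sup_{\mathcal T}(|q|+\delta)\,(M_2M_3)^{1/2},\qquad M_l=\sup_{\xi_l,\,y}\int_{R/2}^{4R}\sum_{\xi_1}K(y+t(v_1-v_l))\,dt .
\end{equation}
The sum is over the $\xi_1$ that occur together with $\xi_l$ in $\mathcal T$. By \eqref{overlap} we always have $M_l\lesssim S^6$.

Let $\nu=R^{-1/96}$. For the family with $|v_1-v_2|\le\nu$ and $|v_1-v_3|\le\nu$, Lemma \ref{symbol} gives $|q|+\delta\lesssim S^2\nu$, which is enough.

Now consider a family with $|v_1-v_l|>\nu$, where $l=2$ or $l=3$, and fix $\xi_l$ and $y$. The terms with $|y+t(v_1-v_l)|\ge R^{3/4}$ contribute $O(S^6R^{-1})$ to $M_l$. If any other term is present at time $t$, then
\[
|v_1-v_l+y/t|\le2R^{-1/4}
\]
for some $\xi_1$ with $|\Phi|\lesssim\delta$. This forces $|y|\gtrsim\nu R$. By Lemma \ref{line}, with $\xi_l$ in the role of $\xi_2$, the number $r=|y|/t$ lies in a set of measure $O(S^CR^{-1/32})$. As $|dr/dt|\gtrsim\nu/R$, such times $t$ fill a set of measure $O(S^C\nu^{-1}R^{1-1/32})$. By \eqref{overlap},
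\[
M_l\lesssim S^C\nu^{-1}R^{-1/32}=S^CR^{-1/48}.
\]
Inserting this in \eqref{family} completes the proof of \eqref{goal}.\qed

\section{The higher order terms: multilinear estimates}\label{sec5}

Let $p\ge3$. Bernstein's inequality in time for $L\le1$, and summation of $L^{-1/2}$ for $L>1$, give
\begin{equation}\label{L1}
\|G\|_{X^s_-}\lesssim\log R\,\|G\|_{L^1_t\cH^s}+\|G\|_{L^2_t\cH^s}.
\end{equation}
The multipliers $W_a(D)$ are bounded on $X^s_+$, so we only need to estimate products.

Put $\|\phi\|_\cW=\|\phi\|_{W^{2,\infty}}+\|\Omega\phi\|_{W^{2,\infty}}\lesssim\|\phi\|_{\cH^4}$. When at most five derivatives are distributed over a product, at most one factor receives more than two of them. Hence, for $s\le5$,
\begin{equation}\label{product}
\|\phi_1\cdots\phi_p\|_{\cH^s}\lesssim\sum_k\|\phi_k\|_{\cH^s}\prod_{l\ne k}\|\phi_l\|_\cW .
\end{equation}
We use the classical dispersive estimate (see \cite{Br}) in the form
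\[
\|\jb D^{-4}e^{it\la_a(D)}f\|_{L^\infty}\lesssim\jb t^{-1}\|f\|_{L^1}.
\]
By the $TT^*$ argument and Young's inequality it implies
\[
\|e^{it\la_a(D)}f\|_{L^2([-8R,8R],L^\infty)}\lesssim\log^{1/2}R\,\|f\|_{H^2}.
\]
The transfer principle turns this into
\[
\|\phi\|_{L^2([-8R,8R],\cW)}\lesssim\log^{1/2}R\,\|\phi\|_{X^4_+}.
\]
To bound \eqref{product} in $L^1_t$ we put two factors in $L^2_t\cW$, and to bound it in $L^2_t$ we put one factor there. The remaining factors go into $L^\infty_t$. Together with \eqref{L1}, this proves Proposition \ref{propA}.

For Proposition \ref{propB}, apply \eqref{decay} to $\del_x^\alpha\Omega^lW_a(D)z_a$. On the support of $\psi(t/R)$ we get
\[
\|\cN_p(z,\dots,z,U)\|_{\cH^s}\lesssim(S^CR^{-1})^{p-1}\|U\|_{\cH^s}.
\]
Since $p\ge3$, the proposition follows from \eqref{L1}.\qed

\section{Necessity of the null condition}\label{sec6}

We now prove Theorem \ref{converse}. Suppose that \eqref{close} holds in $H^1\times L^2$ for all small data. Multiply given data by $\mu$, divide \eqref{close} by $\mu^2$, and let $\mu\to0$ with $t$ fixed. By the standard local theory, the limit is the second Picard iterate. This iterate is thus a bounded quadratic map from $Y$ to $H^1\times L^2$, uniformly in $t$.

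We polarize and complexify. Then we take two sets of data, for which $U(0)$ has a single nonzero component $f_k$ in the mode $a_k$, $k=1,2$. We write $\|f_k\|_Y$ for their norms. Pairing the output with $f_3\in L^2$ gives
\[
\Big|\int_{-T}^T\int_{\xi_1+\xi_2+\xi_3=0}e^{it\Phi}\,q\,\widehat f_1\widehat f_2\widehat f_3\Big|\lesssim\|f_1\|_Y\|f_2\|_Y\|f_3\|_{L^2}.
\]
Averaging over $T\in[0,R]$ produces a nonnegative kernel:
\begin{equation}\label{fejer}
\Big|\int_{\xi_1+\xi_2+\xi_3=0}R\,\frac{\sin^2(R\Phi/2)}{(R\Phi/2)^2}\,q\,\widehat f_1\widehat f_2\widehat f_3\Big|\lesssim\|f_1\|_Y\|f_2\|_Y\|f_3\|_{L^2}\qquad\text{for all }R>0.
\end{equation}

Consider a configuration $\xi^*=(\xi_1^*,\xi_2^*,\xi_3^*)$ at which
\begin{equation}\label{config}
\rho_k\sim N\lesssim1\ \ (k=1,2,3),\qquad\Gamma+|\Phi|^{1/2}\lesssim\delta\ll N,\qquad|q|\gtrsim N .
\end{equation}
Let $\widehat f_k\ge0$ be a smooth bump adapted to an annular sector around $\xi_k^*$, of radial width $\delta$ and fixed small aperture. Since $q$ is Lipschitz, we can choose the aperture so that ${\rm Re}(q/q(\xi^*))\ge\frac12$ on the support of the integrand. Using $\log^4(2+|x|)\lesssim\jb{\delta x}\log^4(1/\delta)$, we find
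\[
\|f_k\|_{L^2}\lesssim(N\delta)^{1/2},\qquad\|f_k\|_Y\lesssim(N\delta)^{1/2}\log^4(1/\delta).
\]
The pairs $(\xi_1,\xi_2)$ within distance $c\delta$ of a small rotation of $(\xi_1^*,\xi_2^*)$ form a set of measure $\gtrsim N\delta^3$. On this set $\widehat f_1\widehat f_2\widehat f_3\gtrsim1$. Moreover $|\Phi|\lesssim\delta^2$ there, because $\nabla\Phi=(v_1-v_3,v_2-v_3)$ and $\nabla^2\Phi$ is bounded. With $R=c\delta^{-2}$, the left side of \eqref{fejer} is $\gtrsim|q(\xi^*)|N\delta$. Therefore
\begin{equation}\label{test}
|q(\xi^*)|\lesssim(N\delta)^{1/2}\log^8(1/\delta).
\end{equation}

If $v\ne0$ is a resonant velocity with $q_*(v)\ne0$, then $\xi_k^*=\xi_k(v)$ satisfies \eqref{config} with $N=1$ and arbitrarily small $\delta$. This contradicts \eqref{test}. If $v=0$ is resonant and $q_*(0)\ne0$, we use bumps on the disc $|\xi|\le\delta$ instead. The same computation gives $|q_*(0)|\lesssim\delta\log^8(1/\delta)$, again a contradiction. So $q_*$ vanishes at every resonant velocity.

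It remains to consider a resonant velocity at which $\nabla^2\cL=0$. If the speeds are equal, all velocities are resonant and $q_*\equiv0$. Otherwise we are in the third case of \eqref{cases}. Suppose that $\nabla q_*(0)\ne0$. Choose $v$ with $|v|=N\to0$ and $|q_*(v)|\sim N$, and put
\[
\xi_1^*=\xi_1(v),\qquad\xi_2^*=\xi_2(v),\qquad\xi_3^*=-\xi_1^*-\xi_2^*=\xi_3(v)+\nabla\cL(v).
\]
Then $\Gamma\lesssim N^3$, and $|\Phi|\lesssim N^4$ by \eqref{legendre}. So \eqref{config} holds with $\delta=N^2$, and \eqref{test} reads $N\lesssim N^{3/2}\log^8(1/N)$. This is false for small $N$. Hence \eqref{N} holds, and Theorem \ref{converse} is proved.\qed

For the system in Remark \ref{example}, $u-u_{\rm lin}$ is exactly the second iterate, and $q_*$ never vanishes. By the above and the uniform boundedness principle, some data in $Y$ have a solution of unbounded energy. So do all their nonzero multiples.

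\appendix

\section{The transfer principle}\label{appA}

The facts collected here are standard, compare \cite{GN,IKT}. A function in the mode $a$ is a superposition of modulated free waves,
\begin{equation}\label{rep}
\phi(t)=\int e^{it\sigma}e^{it\la_a(D)}f_\sigma\,d\sigma,\qquad\widehat f_\sigma(\xi)=\tfrac1{2\pi}\widetilde\phi(\sigma+\la_a(\xi),\xi).
\end{equation}
Put $\chi_R(t)=\chi(t/4R)$.

\begin{prop}\label{linear}
The following statements hold uniformly in $R$ and $t_0\in[0,R]$.
\begin{enumerate}
\item[(a)] $\int\|f_\sigma\|_{\cH^s}\,d\sigma\lesssim\|\phi\|_{X^s_+}$. Consequently $X^s_+\subset C_b(\R,\cH^s)$, and mixed norm estimates for free waves with data in $\cH^s$ extend to $X^s_+$.
\item[(b)] $\|\chi_Re^{it\la_a(D)}f\|_{X^s_+}\lesssim\|f\|_{\cH^s}$, and
\[
\Big\|\chi_R\int_{t_0}^te^{i(t-t')\la_a(D)}G(t')\,dt'\Big\|_{X^s_+}\lesssim\|G\|_{X^s_-}.
\]
\end{enumerate}
\end{prop}

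\begin{proof}
Part (a) follows from Cauchy--Schwarz on each dyadic range of $\sigma$, and Minkowski's inequality.

For (b), the free flow is unitary on $\cH^s$, so we may conjugate it away and take $\la_a=0$. Rescaling time, we may also take $R=1$. Then
\begin{equation}\label{interp}
\|\phi\|_{X^s_+}\lesssim\|\phi\|_{L^2_t\cH^s}^{1/2}\|\phi\|_{H^1_t\cH^s}^{1/2}.
\end{equation}
This gives the first estimate, and the second one for the piece $G_1$. For $L\ge2$ we have $\int_{t_0}^tG_L=h(t)-h(t_0)$, where $\widetilde h=\widetilde G_L/i\tau$. With all norms taking values in $\cH^s$,
\[
L\|h\|_{L^2_t}+\|h\|_{H^1_t}+L^{1/2}\|h(t_0)\|\lesssim\|G_L\|_{L^2_t}.
\]
By \eqref{interp}, this piece contributes at most $CL^{-1/2}\|G_L\|_{L^2_t}$.
\end{proof}

\section{The well-posedness theorem on long intervals}\label{appB}

\begin{theorem}\label{WP}
Assume \eqref{N}. There are $\kappa\in(0,1)$ and $\eps_1>0$ such that the following holds for $R=2^n$, $n\ge1$.
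\begin{enumerate}
\item[(a)] If $\|f(0)\|_{\cH^5}\le\eps_1n^{-2}$, then \eqref{first} has a solution in $C([0,R],\cH^5)$, and
\[
\|f(t)-f(0)\|_{\cH^5}\lesssim n^2\|f(0)\|_{\cH^5}^2 .
\]
\item[(b)] Let $\eps\le\eps_1$ and $f(R)=g+h$, where $\widehat g$ is supported in $|\xi|\le2R^\kappa$ and
\[
\|g\|_{\cH^5}+\|h\|_{\cH^5}\le\eps,\qquad\|h\|_{\cH^4}\le\eps n^{-4},\qquad\|\widehat g\|_{C^{11}}\le\eps R^{13\kappa}.
\]
Then \eqref{first} has a solution in $C([R,2R],\cH^5)$, and
\[
\|f(t)-f(R)\|_{\cH^4}\lesssim\eps^2n^{-6},\qquad\|f(t)-f(R)\|_{\cH^5}\lesssim\eps^2n^{-2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is a contraction argument in $X^5_+$ for the Duhamel formula multiplied by $\chi_R$, using Propositions \ref{propA} and \ref{linear}.

For (b), choose $\kappa$ so small that $\kappa(A+13\deg F)\le\frac1{200}$. Let $z=\chi_Re^{it\la(D)}g$, and look for $U=z+w$. Write $\cN(z+w)=\cN'(w)+\cN''(w)$, where $\cN'$ collects the terms of degree at most one in $w$. Put
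\[
G(w)=\psi(t/R)\cN'(w)+\cN''(w),\qquad\Theta w=\chi_Re^{it\la(D)}h+\chi_R\int_R^te^{i(t-t')\la(D)}G(w)\,dt' .
\]
Consider the set of $w$ supported in $|t|\le8R$ with
\[
\|w\|_{X^4_+}\le C_2\eps n^{-4},\qquad\|w\|_{X^5_+}\le C_2\eps,
\]
where $C_2$ is twice the constant in Proposition \ref{linear}(b). By Fatou's lemma, this set is complete in the metric of $X^4_+$.

We apply Proposition \ref{propB} to $\cN'$, with $w$ or $z$ in the last slot. Note that $\chi_R=1$ on the support of $\psi(t/R)$. We apply Proposition \ref{propA} to $\cN''$, in each term of which at least one factor $w$ is measured in $X^4_+$. This gives
\begin{align*}
\|G(w)\|_{X^4_-}&\lesssim\eps^2(R^{-1/200}+n^2n^{-8})\lesssim\eps^2n^{-6},\\
\|G(w)\|_{X^5_-}&\lesssim\eps^2(R^{-1/200}+n^2n^{-4})\lesssim\eps^2n^{-2},\\
\|G(w)-G(w')\|_{X^4_-}&\lesssim\eps(R^{-1/200}+n^{-2})\|w-w'\|_{X^4_+}.
\end{align*}
If $\eps_1$ is small, $\Theta$ maps the set to itself and is a contraction. For its fixed point, $U=z+w$ solves \eqref{first} on $[R,2R]$ with the prescribed value at $t=R$. The bounds on $f(t)-f(R)$ follow from the first two inequalities and Proposition \ref{linear}.
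\end{proof}

\end{document}
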